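# Non-Hermitian Computers Need Little More Than a Minus Sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-Hermitian quantum computer is known to keep its full power when restricted to the real gates $\{H,\mathrm{CCNOT},G\}$, where $G=\operatorname{diag}(g^{-1},g)$. We classify a broad family of gate sets with respect to this property. Consider any finite set of invertible qubit gates with algebraic entries that contains $X$, $G$, and one entangling gate that is unitary or monomial. Its other gates may be complex and non-unitary, and their inverses need not be available. If all gates are monomial, the set decides exactly $\mathrm P$. If not, but all can be made entrywise nonnegative, it decides exactly $\mathrm{PostBPP}$. In every other case it decides exactly $\mathrm{PP}$ and matches the universal non-Hermitian computer. In particular, the Toffoli gate is unnecessary, and a single minus sign can raise the power of a gate set from $\mathrm{PostBPP}$ to $\mathrm{PP}$.

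## I. Introduction

The power of a quantum computer depends on only a few features of its gates. Clifford circuits can be simulated classically [1], whereas the real gates $\{H,\mathrm{CCNOT}\}$ already capture all of quantum computation [2]. One can ask the same about models that go beyond unitary evolution: which features of the gates supply the extra power?

The non-Hermitian quantum computer (NQC) of Zhang and Wu [3] adds the gate $G=\operatorname{diag}(g^{-1},g)$, with $g>0$ and $g\ne1$, to a universal gate set. Aaronson had shown that circuits of arbitrary invertible gates decide exactly $\mathrm{PP}$ [4]. Barch and Lidar showed that any one non-unitary gate suffices when a universal unitary set is present [5]. Zhang then showed that the real set $\{H,\mathrm{CCNOT},G\}$ is as powerful as the universal NQC [6]. In all these results, the unitary gates alone can already perform arbitrary quantum computations.

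References [3,6] state the power of the NQC as $\mathrm P^{\sharp\mathrm P}$. For a circuit measured only at the end, as in the definition of Ref. [3], the class is $\mathrm{PP}$ [4,5]. The class $\mathrm P^{\sharp\mathrm P}=\mathrm P^{\mathrm{PP}}$ arises when a classical machine calls such circuits adaptively, and the two are not known to be equal. Our result covers both conventions.

The closest work on general gate sets concerns unitary gates. Karamchedu, Fox, and Gottesman give a sufficient condition for postselected circuits to decide $\mathrm{PP}$, based on finding gadgets that are dense in $\mathrm{SL}(2,\mathbb C)$ [7]. Liu and Meng classify the unitary gate sets whose amplitudes are $\sharp\mathrm P$-hard to compute exactly [8]. Exact hardness does not determine what an NQC can decide, since it also occurs for nonnegative circuits, which we show stay inside the polynomial hierarchy.

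In this work we replace individual examples by a criterion that can be read off the matrix entries. Once $X$, $G$, and an ordinary entangling gate are present, there are exactly three levels of power. The highest is reached whenever the gates can create a superposition and have signs or phases that cannot be removed. We also show by example that some condition on the entangling gate is needed.

## II. Power of NQC with a general gate set

A *gate* is an invertible $2^k\times2^k$ matrix with algebraic entries, taken up to a nonzero scalar. It may act on any ordered tuple of wires. For a finite gate set $\mathcal S$, a language $L$ is in $\mathrm{BNQP}(\mathcal S)$ if a polynomial-time algorithm maps each input $w$ to a circuit over $\mathcal S$, an initial basis state, and an output qubit. Measuring that qubit in the normalized final state must give $L(w)\in\{0,1\}$ with probability at least $2/3$.

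A gate is *monomial* if it has one nonzero entry in each row and column. It is *entangling* if it is not a tensor product of one-qubit gates composed with a permutation of wires. The set $\mathcal S$ is *sign-free* if, for one $\epsilon\in\{0,1\}$ and every $k$-qubit gate $V\in\mathcal S$, the matrix
$$
(Z^\epsilon)^{\otimes k}\,V\,(Z^\epsilon)^{\otimes k}
$$
is a scalar multiple of a matrix with nonnegative entries.

We use the standard counting descriptions of two classes. A $\mathrm{GapP}$ function is a difference of two $\sharp\mathrm P$ functions, and $\mathrm{GapP}$ is closed under sums and polynomial-size products [9]. A language is in $\mathrm{PP}$ if and only if some nowhere-zero $\mathrm{GapP}$ function is positive exactly on it. A language is in $\mathrm{PostBPP}$, also called $\mathrm{BPP}_{\rm path}$, if and only if there are $\sharp\mathrm P$ functions $a_0,a_1$ with $a_{L(w)}(w)>2a_{1-L(w)}(w)$. It is known that $\mathrm{NP}\subseteq\mathrm{PostBPP}\subseteq\mathrm P^{\Sigma_2^p}$ [10]. By Toda's theorem [11], $\mathrm{PostBPP}\neq\mathrm{PP}$ unless the polynomial hierarchy collapses.

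**Theorem 1.** *Let $\mathcal S$ be a finite gate set containing $X$, $G$, and an entangling gate that is unitary or monomial.*

*(a) If every gate is monomial, then $\mathrm{BNQP}(\mathcal S)=\mathrm P$.*

*(b) If some gate is not monomial and $\mathcal S$ is sign-free, then $\mathrm{BNQP}(\mathcal S)=\mathrm{PostBPP}$.*

*(c) If some gate is not monomial and $\mathcal S$ is not sign-free, then $\mathrm{BNQP}(\mathcal S)=\mathrm{PP}$.*

With adaptive classical calls, case (c) gives $\mathrm P^{\sharp\mathrm P}$, while cases (a) and (b) remain inside $\mathrm P^{\Sigma_2^p}$.

The gate $X$ can be obtained from CNOT, from CCNOT, or from $H$ and CZ, using ancillas in $|1\rangle$. Hence $\{H,\mathrm{CCNOT},G\}$ falls under case (c), and so do the real sets $\{H,\mathrm{CNOT},G\}$ and $\{H,\mathrm{CZ},G\}$, whose unitary gates are Clifford. More generally, a nonnegative unitary matrix is monomial. So $X$ and $G$ reach $\mathrm{PP}$ together with *any* unitary gates that include an entangling gate and a non-monomial gate.

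The role of the sign is clearest for
$$
M_\pm=\begin{pmatrix}1&\pm1\\0&1\end{pmatrix}.
$$
Conjugating CNOT by $Z\otimes Z$ produces entries of both signs. Therefore $\{\mathrm{CNOT},G,M_+\}$ decides exactly $\mathrm{PostBPP}$, whereas $\{\mathrm{CNOT},G,M_-\}$ decides exactly $\mathrm{PP}$.

The rest of this section proves the lower bounds in (b) and (c). Section III proves the upper bounds.

### A. Preliminary: gadgets and their limits

Since $XGX=G^{-1}$, we may assume $g>1$. Put $\gamma=g^2$ and $D(\lambda)=\operatorname{diag}(1,\lambda)$. Then
$$
G\propto D(\gamma),\qquad XD(\lambda)X\propto D(1/\lambda). \tag{1}
$$
Thus the inverse of any available $D(\lambda)$ is available, as is $D(\gamma^j)$ for every integer $j$.

A *gadget* is a circuit in which some wires start in prescribed basis states and some end in prescribed basis bras. We call either operation *pinning*. The *tensor* of a gadget is the linear map from its free inputs to its free outputs, which together are its *legs*. The *support* is the set of bit strings on the legs at which the tensor is nonzero. A *state* has no inputs, and an *effect* has no outputs. Tensors are taken up to nonzero scalars.

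Following the use of limits in counting problems [12], we define two classes:

- $\mathcal C$ consists of the nonzero limits of scalar multiples of gadget tensors.
- $\mathcal E\subseteq\mathcal C$ consists of the tensors $T$ for which one can construct, in time $\operatorname{poly}(p)$, a gadget with a scalar multiple within $2^{-p}$ of $T$.

Both classes are closed under tensor products and nonzero compositions, and $\mathcal C$ is closed under nonzero limits.

Suppose an acyclic network has $N$ tensors of operator norm at most $\nu$, and each is changed by at most $\delta\le1$. Then the value of the network changes by at most
$$
N\delta(\nu+1)^N. \tag{2}
$$
So a polynomial-size network over finitely many members of $\mathcal E$ can be reproduced with exponential accuracy in polynomial time. In particular, the exponentially convergent limits of such networks used below remain in $\mathcal E$.

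### B. Creating and erasing a superposition

A gate has *definite parity* if all strings in its support, inputs and outputs together, have the same parity.

**Lemma 1.** *Suppose $\mathcal S$ contains $X$, $G$, and a non-monomial gate $V$. Then one of the following holds.*

*(α) There are gadgets with tensors $|0\rangle+s|1\rangle$ and $\langle0|+e\langle1|$, where $s,e\ne0$.*

*(β) Every gate of $\mathcal S$ has definite parity, and $\mathcal E$ contains the maps*
$$
|b\rangle\mapsto\sum_x|x\rangle|b\oplus x\rangle,\qquad |x\rangle|b\rangle\mapsto|b\oplus x\rangle. \tag{3}
$$

For unitary gates with adjoints available, a related extraction appears in Ref. [8]. Here we use only invertibility.

*Proof.* Let $V$ act on $k$ qubits. Being invertible and non-monomial, it has more than $2^k$ nonzero entries. The differences of its support strings therefore span a subspace of $\mathbb F_2^{2k}$ of dimension greater than $k$. Such a subspace is not self-orthogonal. Hence there are support strings $u,u',u''$, possibly with $u'=u''$, such that
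$$
\#\{i:\ u_i\ne u'_i\text{ and }u_i\ne u''_i\}\ \text{ is odd}. \tag{4}
$$

Call $|0^m\rangle+\lambda|1^m\rangle$, with $\lambda\neq0$ and $m\ge1$, a *cat state* of size $m$, and define cat effects likewise. Some column of $V$ has two nonzero entries. Choose two at minimum Hamming distance, pin the positions where they agree, and apply $X$ gates. No third string survives, so we obtain a cat state. This is a standard step in Holant classifications [13]. A row of $V$ gives a cat effect.

Contracting a cat state with a cat effect of a different size leaves a cat whose size is the difference. So the least sizes of cat states and cat effects given by gadgets are equal, say to $m$, and every such cat state has size divisible by $m$. If $m=1$, we have (α).

*We exclude $m\ge3$.* Apply a cat effect of size $m$ to one leg of a cat of size $\ell$ and one leg of each of $m-1$ fresh cats of size $m$. The result has size $\ell+m(m-2)$, so arbitrarily large cats exist.

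Take two support strings of $V$ that differ in $a$ inputs and $b$ outputs. Pin the legs where they agree. Feed the $a$ other inputs from a large cat of size $\ell$, with $X$ gates chosen so that its two branches supply the two input strings. Contract each of the $b$ other outputs, flipped if necessary, with $m-1$ unused legs of this cat through a cat effect. Exactly the two chosen entries survive, leaving a cat of size $\ell-a-(m-1)b$. Therefore
$$
a\equiv b\pmod m. \tag{5}
$$

Suppose an odd prime $q$ divides $m$. Write the support strings as $\pm1$ vectors in $\mathbb F_q^{2k}$, and use the nondegenerate bilinear form $\sum_{\rm in}x_iy_i-\sum_{\rm out}x_iy_i$. Two support strings have product $2(b-a)=0$, so they all lie in a totally isotropic subspace, of dimension at most $k$. Vectors in this subspace are determined by at most $k$ coordinates, so it contains at most $2^k$ sign vectors, as in Odlyzko's bound [14]. This is a contradiction.

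Otherwise $4$ divides $m$. Write $c(u,u')=a-b$ for the signed distance. The number $c(u,u')+c(u,u'')-c(u',u'')$ is twice a signed count of the positions in (4), so it is $2$ modulo $4$. This contradicts (5).

*It remains to treat $m=2$.* Cats of size two let us bend an input into an output, or conversely, without changing the support. We can also contract two outputs with $\langle00|+\lambda\gamma^j\langle11|$. For all but finitely many $j$, no cancellation occurs in this contraction.

Suppose some gate had two support strings at odd distance. Bend all its legs into outputs, pin those where the strings agree, and flip the others so that the strings become all zeros and all ones. Contracting legs in pairs then leaves a cat of size one, a contradiction. Thus every gate, and every gadget, has definite parity.

Now take the strings in (4). Divide the positions where they do not all agree into three blocks, according to which string differs from the other two. One block has odd size by (4). All pairwise distances are even, so all three blocks have odd size. Pin the remaining positions, flip legs so that each string is the indicator of its block, and contract pairs within each block.

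This leaves a three-qubit state whose support contains $100$, $010$, and $001$. By parity, its only other possible string is $111$. Applying $D(\gamma^{-p})$ to every leg removes that string exponentially fast. After bending and flipping the first leg, we have in $\mathcal E$ the map
$$
|0\rangle\mapsto|00\rangle,\qquad |1\rangle\mapsto\lambda_1|10\rangle+\lambda_2|01\rangle,\qquad \lambda_1\lambda_2\neq0 .
$$
Pinning one output gives $D(\lambda_1)$ or $D(\lambda_2)$, so (1) lets us normalize both coefficients to $1$. Bending the other two legs instead gives the normalized transpose in the same way.

Pinning and flipping these two maps gives $|00\rangle+|11\rangle$ and $\langle00|+\langle11|$. Legs can now be bent without changing any entry, and $W=|100\rangle+|010\rangle+|001\rangle$ lies in $\mathcal E$. Three copies of $W$ joined in a triangle give $|100\rangle+|010\rangle+|001\rangle+|111\rangle$; this is Fisher's triangle [15]. Flipping one leg and bending gives both maps in (3). ∎

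In case (β), we adjoin $|+\rangle=|0\rangle+|1\rangle$ and $\langle+|$ as additional gadget components and set $s=e=1$. From now on, gadgets and the classes $\mathcal C,\mathcal E$ refer to this enlarged set. The next lemma removes both these components and the pins. Its last step is the usual simulation of postselection by a non-unitary gate [4,5].

**Lemma 2.** *Given a gadget of size $N$ that outputs a nonzero one-qubit state $\psi$, one can construct in time $\operatorname{poly}(N)$ an NQC circuit over $\mathcal S$ whose output distribution is within $0.01$ of that of $\psi$.*

*Proof.* A nonzero amplitude of a size-$N$ gadget has modulus at least $2^{-O(N)}$ (compare Ref. [16]). Indeed, multiplying it by the $N$th power of a fixed integer gives an algebraic integer in a fixed number field. Its conjugates have modulus at most $2^{O(N)}$, and their product is a nonzero integer.

In case (β), add a wire initialized to $|0\rangle$. Replace each $|+\rangle$ and $\langle+|$ by the corresponding map in (3), with this wire as $b$. The wire records the parity of all bits created or erased by these components. Every other gate and pin changes the total parity by a fixed amount. The output is therefore
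$$
\psi_0|0\rangle|c\rangle+\psi_1|1\rangle|c\oplus1\rangle
$$
for a fixed bit $c$, and its first qubit has the required distribution. By (2), we can replace the maps (3) by sufficiently accurate gadgets over $\mathcal S$ of polynomial size.

Finally, replace each output pin $\langle0|$ by $\operatorname{diag}(1,\gamma^{-p})$ and each $\langle1|$ by $\operatorname{diag}(\gamma^{-p},1)$. The unwanted components have norm at most $\gamma^{-p}2^{\operatorname{poly}(N)}$, while the wanted one has norm at least $2^{-\operatorname{poly}(N)}$. A polynomial $p$ suffices. ∎

### C. From the entangling gate to a controlled weight

Write $C_\omega=\operatorname{diag}(1,1,1,\omega)$. Our next target is the projector $C_0$, which forbids two bits from both being $1$.

An invertible diagonal gate that is not a tensor product of one-qubit gates can be pinned to a gate $\operatorname{diag}(d_{00},d_{01},d_{10},d_{11})$ with cross-ratio
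$$
\omega=\frac{d_{00}d_{11}}{d_{01}d_{10}}\ne1 .
$$
Further pinning gives $D(d_{10}/d_{00})$ and $D(d_{01}/d_{00})$. Canceling these by (1) yields $C_\omega$. Conjugating one wire by $X$ first yields $C_{1/\omega}$. It is therefore enough to find a diagonal gate that is not a product.

**Lemma 3.** *If a gadget gives a monomial entangling gate $U$, then a gadget gives $C_\omega$ for some $\omega\notin\{0,1\}$.*

*Proof.* Let $U$ permute basis strings by $\pi$. If $\pi$ consists of bit flips and a permutation of wires, undoing these leaves a diagonal gate that is not a product.

Otherwise, some coordinate $\pi_i(x)$ is not an affine function of $x$ over $\mathbb R$. Let $r$ be the order of $\pi$, and let $G_i$ denote $G$ on wire $i$. Both $U^r$ and $U^{r-1}G_iU$ are diagonal, and their ratio is proportional to $\operatorname{diag}(\gamma^{\pi_i(x)})$. This ratio is not a product, so one of the two gates is not a product. ∎

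For a non-monomial unitary gate we look for one-parameter groups of gadgets. Nondiscreteness of gadget groups is also central to Refs. [7,17]. Here we prove that it always occurs.

**Lemma 4.** *Let $\mathcal S=\{X,G,U\}$, where $U$ is unitary, entangling, and non-monomial. Then $C_\omega\in\mathcal C$ for some $\omega\notin\{0,1\}$.*

*Proof.* Powers of $U$ return arbitrarily close to the identity, so $U^\dagger\in\mathcal C$. Thus $\mathcal C$ is closed under adjoints. Let $U$ act on $k$ qubits.

(i) *Choice of a projector.* Suppose first that every $U^\dagger Z_iU$ and every $UZ_iU^\dagger$ acts on a single wire. The operators $U^\dagger Z_iU$ occupy distinct wires, since they commute and no two agree up to sign. Hence
$$
U=\Theta\,(u_1\otimes\cdots\otimes u_k)\,\Pi,
$$
where $\Theta$ is diagonal, the $u_j$ are one-qubit unitaries, and $\Pi$ permutes wires.

If $u_j$ is not monomial, then $\Theta(u_jZu_j^\dagger)_j\Theta^\dagger$ is off-diagonal on wire $j$. By assumption it acts only on that wire. So $\Theta(x\oplus e_j)/\Theta(x)$ is independent of the other bits, and $\Theta$ factors off wire $j$. Pinning all such wires leaves a monomial entangling gate, and Lemma 3 applies.

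We may therefore choose one of these operators, call it $\widetilde Z$, that acts on more than one wire. For the orthogonal projector $Q=(I-\widetilde Z)/2$, conjugating powers of $G$ gives
$$
A_j=I+(\gamma^j-1)Q\in\mathcal C\qquad(j\in\mathbb Z). \tag{6}
$$

Let $\mathfrak g_n$ be the set of $n$-qubit matrices $Y$ such that $e^{tY}\in\mathcal C$ for all real $t$. By the Lie product and commutator formulas, it is a real Lie algebra. It contains the scalars and is invariant under conjugation by $X$, $G^{\pm1}$, and $U^{\pm1}$.

We can also remove wires. Let $\phi$ be a state and $\chi$ an effect in $\mathcal C$ on some of the wires, with $\chi\phi\ne0$. Then $\chi Y\phi/\chi\phi$ belongs to the Lie algebra on the remaining wires, because
$$
\left(\frac{\chi e^{tY/p}\phi}{\chi\phi}\right)^{p}\longrightarrow\exp\left(t\,\frac{\chi Y\phi}{\chi\phi}\right). \tag{7}
$$

(ii) *Some $\mathfrak g_n$ has a non-scalar element.* Consider the $2\times2$ blocks $\langle z|Q|z\rangle$, where $z$ is a basis string on all wires but one.

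Suppose all these blocks are scalar. Then the diagonal of $Q$ is constant and equal to $1/2$, so $Q$ is not diagonal. Choose $x\ne x'$ at minimum distance with $Q_{xx'}\ne0$; this distance is at least two. Pin the wires where they agree. The remaining block is $I/2+R$, where $R\ne0$ is Hermitian and connects only complementary strings.

On one remaining wire of $A_{\pm1}$, use the effect $\langle0|$ and the state $|0\rangle+\varepsilon s|1\rangle$, with $\varepsilon=\gamma^{-p}$. Up to scalars, this gives
$$
I\pm\varepsilon Y,\qquad Y=2s\,\frac{\gamma-1}{\gamma+1}\,\langle0|R|1\rangle .
$$
The matrix $Y$ is nonzero and has zero diagonal. Taking the power $\lfloor t/\varepsilon\rfloor$ and letting $p\to\infty$ gives $e^{\pm tY}\in\mathcal C$ for all $t\ge0$, as required.

Suppose instead that some block $\langle z|Q|z\rangle$ is not scalar. Define
$$
\psi=\bigotimes_i\bigl(|z_i\rangle+\gamma^{-p_i}s|1-z_i\rangle\bigr),\qquad
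M=\frac{\langle\psi|Q|\psi\rangle}{\langle\psi|\psi\rangle}.
$$
When all $p_i$ are large, $M$ is not scalar. These states $\psi$ span their space and are pairwise nonorthogonal.

If $M=|v\rangle\langle v|$ is a projector, then $Q$ fixes $v\otimes\psi$ and annihilates $v^\perp\otimes\psi$. Suppose this held for every such $\psi$. Since the range and kernel of $Q$ are orthogonal, $v$ would be independent of $\psi$ up to phase. Then $Q$ would act on one wire, a contradiction.

So some $M$ has eigenvalues $1\ge\mu_1>\mu_2\ge0$ with $(\mu_1,\mu_2)\ne(1,0)$. Let $E$ be its eigenprojector for $\mu_1$. By (6), $\mathcal C$ contains $e^{t_jE}$, where
$$
t_j=\log\frac{1+(\gamma^j-1)\mu_1}{1+(\gamma^j-1)\mu_2}.
$$
This sequence is strictly increasing, vanishes at $j=0$, and is bounded on at least one side. The set $\{t\in\mathbb R:e^{tE}\in\mathcal C\}$ is a closed additive semigroup containing numbers of both signs, so it is a group. It has an accumulation point, so it is $\mathbb R$. Thus $E\in\mathfrak g_1$.

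(iii) *Raising and lowering operators.* If the element just found is diagonal, (7) with basis states gives a nonzero multiple of $Z$ in $\mathfrak g_1$. Since $U$ is not monomial, some $UZ_iU^\dagger$ is not diagonal. In either case, some $\mathfrak g_n$ has a non-diagonal element.

Choose a wire on which this element has a nonzero off-diagonal block. Apply (7) to the other wires, using products of the states $|0\rangle+s\gamma^{a_i}|1\rangle$ and the effects $\langle0|+e\gamma^{b_i}\langle1|$. The overlap $\chi\phi$ and the relevant off-diagonal entry are nonzero polynomials in the $\gamma^{a_i},\gamma^{b_i}$. Both are therefore nonzero for suitable integer exponents. So $\mathfrak g_1$ has a non-diagonal element.

Put $\sigma^+=|0\rangle\langle1|$ and $\sigma^-=|1\rangle\langle0|$. Conjugation by $G$ has the distinct real eigenvalues $\gamma^{-1},1,\gamma$ on $\sigma^+$, the diagonal matrices, and $\sigma^-$. Real polynomials in this conjugation project onto the three eigenspaces. Using also $X$ and a commutator, we obtain
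$$
c\sigma^+,\ c\sigma^-,\ c^2Z\in\mathfrak g_1\qquad\text{for some }c\ne0 .
$$

(iv) *A diagonal interaction.* It follows that $c^2\widetilde Z\in\mathfrak g_k$. Expand it in tensor products of $I,Z,\sigma^+,\sigma^-$. Some term has at least two non-identity factors. Otherwise $\widetilde Z$ would be a sum of non-scalar one-qubit Hermitian operators on at least two wires, and would have at least three eigenvalues.

Project onto the joint eigenspace of the conjugations by $G_1,\ldots,G_k$ that contains this term. On each wire carrying $\sigma^\pm$, take the commutator with $c\sigma^\mp$, which turns that factor into a nonzero multiple of $Z$. The result is a diagonal $Y\in\mathfrak g_k$ with a term containing at least two factors $Z$. For small $t>0$, the diagonal gate $e^{tY}$ is not a product. ∎

**Lemma 5.** *If $C_\omega\in\mathcal C$ with $\omega\notin\{0,1\}$, then $C_0\in\mathcal C$. If a gadget gives $C_\omega$ exactly, then $C_0\in\mathcal E$.*

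*Proof.* If $|\omega|\ne1$, powers of $C_\omega$ or $C_{1/\omega}$ converge exponentially to $C_0$.

Let $|\omega|=1$. Take an auxiliary wire that starts in $|0\rangle+s|1\rangle$, passes through an available $D(\lambda\gamma^{-p})$, and ends in $\langle0|+e\langle1|$. Its two values have weights $1$ and $t=se\lambda\gamma^{-p}$. Coupling it by $C_\omega$ to each of two other wires gives a diagonal gate with cross-ratio
$$
\omega'=\frac{(1+t)(1+\omega^2t)}{(1+\omega t)^2}=1+(1-\omega)^2t+O(t^2).
$$
For large $p$, we have $|\omega'|\ne1$ provided that $(1-\omega)^2se\lambda$ is not purely imaginary. If $\lambda=1$ fails this condition, any nonreal $\lambda$ satisfies it.

For $\omega\ne-1$, take $\lambda=\omega$, obtained by pinning $C_\omega$. For $\omega=-1$, failure means that $se$ is purely imaginary. Coupling an auxiliary wire of weight $se$ to one other wire then gives the nonreal value $\lambda=(1-se)/(1+se)$. In each case we return to the situation $|\omega'|\neq1$. ∎

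### D. Boolean logic and the available numbers

Assume that $C_0\in\mathcal C$, and let
$$
K=\{\lambda\ne0:D(\lambda)\in\mathcal C\}\cup\{0\}.
$$
This set is closed in $\mathbb C$, and its nonzero elements form a multiplicative group.

Using $X$, the auxiliary wire above can have any weight $t=s^{\pm1}e^{\pm1}\gamma^j$. Coupling it to one wire by $C_0$ gives $\operatorname{diag}(1+t,1)$. For $t\ne-1$, both $1+t$ and $1+1/t$ lie in $K$, and so does their ratio $t$. Hence $se$, $s/e$, and $s^2$ lie in $K$.

We now change basis by placing $D(s)^{-1}$ on every output leg and $D(s)$ on every input leg. This preserves compositions, pins, and diagonal gates. The state $|0\rangle+s|1\rangle$ becomes $|+\rangle$, the effect becomes $\langle0|+se\langle1|$, and $X$ becomes a multiple of $XD(s^2)$. Canceling the extra weights shows that, in the new basis,
$$
|+\rangle,\quad\langle+|,\quad X,\quad C_0\ \in\ \mathcal C .
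$$
If $C_0\in\mathcal E$, all four are in $\mathcal E$. We work in this basis until the last step of the algorithm.

**Lemma 6.** *The class $\mathcal C$ consists exactly of the nonzero scalar multiples of nonzero tensors with entries in $K$. The set $K$ is $\mathbb R_{\ge0}$, $\mathbb R$, or $\mathbb C$, and in the first case $\mathcal S$ is sign-free. If $C_0\in\mathcal E$, every nonzero tensor with entries in $\{0,1\}$ is in $\mathcal E$.*

*Proof.* Let $T\neq0$ have entries in $K$. Use one wire for each leg, ending input wires with $\langle+|$ and starting output wires with $|+\rangle$. For each support string $u$, add a wire $a_u$ that runs from $|+\rangle$ to $\langle+|$ and carries $D(\gamma^pT(u))$.

With $C_0$ and $X$, forbid any two of the $a_u$ from both being $1$. Also forbid $a_u=1$ whenever a leg disagrees with $u$. The network equals $\gamma^pT+J$, where the all-ones tensor $J$ comes from setting every $a_u$ to zero. After rescaling, it converges exponentially to $T$. This proves one inclusion and the last assertion.

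Conversely, let $T\in\mathcal C$ have two nonzero entries $T(y,x)$ and $T(y',x')$. Compose $T$, acting next to one idle wire, with the $0/1$ maps
$$
|0,x\rangle\langle0|+|1,x'\rangle\langle1|\qquad\text{and}\qquad|0\rangle\langle0,y|+|1\rangle\langle1,y'| .
$$
The result is $\operatorname{diag}(T(y,x),T(y',x'))$, so the ratio of the two entries is in $K$.

For $a,b\in K$, the map $|0\rangle\mapsto|00\rangle$, $|1\rangle\mapsto a|10\rangle+b|11\rangle$ is in $\mathcal C$. Applying $\langle+|$ to its second output gives $D(a+b)$. Thus $K$ is closed under addition. It contains the positive rationals and hence $\mathbb R_{\ge0}$, so it is a convex cone. A negative element gives all of $\mathbb R$. The integer powers of a nonreal element generate $\mathbb C$ as a convex cone. These are the three stated possibilities.

Finally, suppose $K=\mathbb R_{\ge0}$. Then $s^2>0$, so $D(s)=D(|s|)Z^\epsilon$ for some $\epsilon\in\{0,1\}$. Every gate is nonnegative up to a scalar in the new basis. Conjugation by $D(|s|)$ preserves this property, so $\mathcal S$ is sign-free. ∎

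### E. Exponential precision

Lemmas 4 and 6 give approximations without bounding their cost. Signed sums can cancel almost completely, so the algorithm needs exponential accuracy. We obtain it from a higher-dimensional version of the covering argument of Bezáková, Galanis, Goldberg, and Štefankovič [18].

**Lemma 7.** *If $K=\mathbb R$ or $K=\mathbb C$, then $C_0,Z\in\mathcal E$.*

*Proof.* We first prepare any fixed $n$-qubit state whose first entry is $1$ and whose other entries are in $\{0,\pm1\}$. Represent a state $(1,v)$ by the point $v\in K^{2^n-1}$. Let $B_r$ be the closed ball of radius $r$ about zero in the maximum norm. The target $v_0$ lies in $B_1$.

Choose a finite $1/8$-net $\{c_i\}$ of $B_1$. Each map $f_i(v)=c_i+v/2$ is induced by an invertible matrix over $K$. By Lemma 6, this matrix is a limit of gadget tensors, all of which can be rescaled to have entries in $K$. We can therefore fix gadgets inducing projective maps $F_i$ with three properties:

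1. $F_i$ maps $B_3$ into itself.
2. $F_i$ is $2/3$-Lipschitz on $B_3$.
3. $F_i^{-1}$ maps the ball of radius $1/4$ about $c_i$ into $B_1$.

These properties hold for all sufficiently close approximations, because $f_i$ satisfies each with room to spare.

For $j=1,\ldots,p$, choose $i_j$ with $\|v_{j-1}-c_{i_j}\|\le1/4$, and put $v_j=F_{i_j}^{-1}(v_{j-1})\in B_1$. The slack between $1/8$ and $1/4$ lets us make these choices in polynomial time with $O(p)$ bits of precision. Then
$$
\bigl\|F_{i_1}\circ\cdots\circ F_{i_p}(0)-v_0\bigr\|\le(2/3)^p .
$$
The point $0$ represents $|0\cdots0\rangle$, so this prepares the target with $O(p)$ gates. The inverse maps are used only in the classical calculation. The transposed argument gives the corresponding effects.

In particular, $\mathcal E$ contains the effect $\langle00|+\langle11|$ and the states $\sum_x|x\rangle\otimes T|x\rangle$ for $T=C_0$ and $T=Z$. Contracting the input wires with the first register of such a state, using that effect, applies $T$. ∎

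### F. Detailed algorithm

We first check that the required operations are available.

In case (b), the entangling gate is monomial, since a nonnegative unitary matrix is a permutation matrix. Lemmas 1, 3, 5, and 6 put every nonzero $0/1$ tensor in $\mathcal E$.

In case (c), if the entangling gate $U$ is not monomial, we replace $\mathcal S$ by $\{X,G,U\}$, which is still not sign-free. Lemmas 1 and 3–6 then give $K=\mathbb R$ or $\mathbb C$. By Lemmas 6 and 7, $\mathcal E$ contains $Z$ and every nonzero $0/1$ tensor.

Fix an integer $r$ with $2^r\ge10\max(|s|,|s|^{-1})$. The algorithm proceeds as follows.

(i) *Choose two amplitudes.* For $L\in\mathrm{PostBPP}$, let $a_0,a_1$ be the $r$th powers of its two $\sharp\mathrm P$ functions.

For $L\in\mathrm{PP}$, let $z=z(w)$ be its nowhere-zero $\mathrm{GapP}$ function, with $|z|\le2^q$ for a polynomial $q$. We use the rational approximation method of Beigel, Reingold, and Spielman [19]. Put
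$$
P(z)=\prod_{i=0}^{q}(z+2^i),\qquad a_1=P(z)^r,\qquad a_0=P(-z)^r .
$$
These are $\mathrm{GapP}$ functions. For $z\ge1$, every ratio $|z-2^i|/(z+2^i)$ is at most $1$, and the one with $2^i\le z<2^{i+1}$ is at most $1/3$. Thus $|P(-z)|\le P(z)/3$, and the case $z\le-1$ is symmetric.

For both classes, we have
$$
a_{L(w)}\neq0,\qquad|a_{L(w)}|\ge2^r|a_{1-L(w)}|. \tag{8}
$$
Write $a_\beta=\sum_y h(w,\beta,y)$, where $y$ has polynomial length and $h$ is computable in polynomial time. The values of $h$ lie in $\{0,1\}$ in case (b) and in $\{0,\pm1\}$ in case (c).

(ii) *Evaluate $h$.* Prepare $\beta$ and every bit of $y$ in $|+\rangle$. Copying and Boolean gates are $0/1$ tensors. Use them to compute the two bits $[h\ne0]$ and $[h<0]$, keeping a copy of $\beta$.

(iii) *Sum.* Pin the first bit to $1$. In case (c), apply $Z$ to the second. End all remaining wires except $\beta$ with $\langle+|$. The resulting state is $a_0|0\rangle+a_1|1\rangle$, which has norm at least one.

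(iv) *Compile and measure.* By (2), we can replace all tensors by polynomial-size gadgets while keeping the error exponentially small. In the original basis, the output is then close to $a_0|0\rangle+sa_1|1\rangle$. By (8), measuring this state gives $L(w)$ with probability at least $0.99$. Lemma 2 converts the gadget into an NQC circuit over $\mathcal S$ with success probability above $2/3$.

This proves $\mathrm{PostBPP}\subseteq\mathrm{BNQP}(\mathcal S)$ in case (b) and $\mathrm{PP}\subseteq\mathrm{BNQP}(\mathcal S)$ in case (c).

## III. $\mathrm{BNQP}(\mathcal S)\subseteq\mathrm{PP}$ and the sign-free bound

The general upper bound is known [4,5]. We give the argument because the sign-free case refines it.

The gates are fixed and invertible, so the final state of a size-$N$ circuit has norm at least $2^{-O(N)}$. By (2), rounding the real and imaginary parts of all gate entries to $O(N)$ binary digits changes the output probabilities by less than $0.01$.

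Clear denominators, and let $a_\beta$ be the squared norm of the component with output $\beta$. It is a sum, over pairs of computational paths, of integers computable in polynomial time. Thus $a_0$ and $a_1$ are $\mathrm{GapP}$ functions. The sign of $a_1-a_0$ decides the language, so $\mathrm{BNQP}(\mathcal S)\subseteq\mathrm{PP}$.

Suppose $\mathcal S$ is sign-free. Conjugating every wire by $Z^\epsilon$ does not change the output probabilities, so we may take all gates to be nonnegative, also after rounding. Every summand is then nonnegative, and $a_0,a_1$ are $\sharp\mathrm P$ functions. The correct output has probability at least $0.65$, so $a_{L(w)}^2>2a_{1-L(w)}^2$. Hence $\mathrm{BNQP}(\mathcal S)\subseteq\mathrm{PostBPP}$.

If all gates are monomial, the state is always a multiple of one basis string, which can be tracked in polynomial time. Conversely, the circuit generator can itself decide any language in $\mathrm P$. This proves (a) and completes the proof of Theorem 1. ∎

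The condition on the entangling gate cannot simply be omitted, unless the polynomial hierarchy collapses.

**Proposition 2.** *For every algebraic $g>1$, there is an entangling, non-monomial gate $V$ such that $\{X,G,V\}$ is not sign-free, yet $\mathrm{BNQP}(\{X,G,V\})\subseteq\mathrm{PostBPP}$.*

*Proof.* Put $\tau=g^{1/3}$ and
$$
A=\begin{pmatrix}1&1\\1&\tau\end{pmatrix},\qquad
B=\begin{pmatrix}1&-g\\1&-g\tau\end{pmatrix},\qquad
V=(A\otimes A)\,\mathrm{CNOT}\,(B\otimes B).
$$
The gate $V$ is invertible and entangling. Every entry $V_{yx}$ is nonzero and has sign $(-1)^{|x|}$, where $|x|$ is the Hamming weight. After conjugation by $Z\otimes Z$, the signs are $(-1)^{|y|}$. So the set is not sign-free.

Any product of $X$ and $G$ is a positive multiple of $D(\gamma^j)$ or $D(\gamma^j)X$. A wire joining two $V$ gates therefore contributes $BD(\gamma^j)A$ or $BD(\gamma^j)XA$. The entries of these matrices have the forms
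$$
1-\gamma^jtt'\qquad\text{and}\qquad t\,(1-\gamma^jt'/t),\qquad t\in\{1,\tau\},\quad t'\in\{g,g\tau\}.
$$
Both $tt'$ and $t'/t$ lie strictly between $1$ and $\gamma$. All four entries are thus negative for $j\ge0$ and positive for $j<0$.

A wire from the input to a $V$ gate contributes a multiple of a column of $B$, whose entries have one sign. A wire ending at the output contributes a nonnegative matrix. Up to a global sign, the circuit is therefore a network of nonnegative tensors with efficiently computable entries. The sign-free argument above applies, with polynomially many digits of precision. ∎

## IV. Summary

We have determined the power of every non-Hermitian quantum computer whose algebraic gate set contains $X$, $G$, and an entangling gate that is unitary or monomial. It is $\mathrm P$ for monomial gate sets, $\mathrm{PostBPP}$ for the other sign-free sets, and $\mathrm{PP}$ for all the rest. The equivalence of $\{H,\mathrm{CCNOT},G\}$ with the universal NQC is one instance of the last case.

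Within this family, full power requires neither complex numbers, nor the Toffoli gate, nor any non-Clifford unitary gate. Unless the polynomial hierarchy collapses, it does require a sign or phase that cannot be removed. Gate sets without $X$, and those whose entangling gates are all non-unitary and non-monomial, are not classified here. Proposition 2 shows that the latter need a different criterion.
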